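\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Full Participation through a Sealed Straw Poll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balzer and Schneider (2023) show that a designer who competes with a status quo game loses nothing by insisting on unanimous ratification, provided information can be released after a veto. We give a simpler proof. Each player records on a sealed ballot whether she would have vetoed, and then ratifies. The ballots are opened only if somebody does veto. Strategies and beliefs carry over from the original equilibrium, so no signal has to be calibrated and no posterior computed. The proof allows correlated types, restricted mechanism spaces, and equilibria that already use a signaling device. It also shows that removing vetoes requires no garbling.
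\end{abstract}

\section{Introduction}

Many institutions come into force only if everyone agrees to them. A litigant can decline arbitration and go to court; a firm can decline a common standard and compete. Such a refusal tells the other parties something, and what they learn changes how they behave afterwards. A designer may therefore want her own proposal to be refused some of the time \citep{CP11}.

\citet[Proposition 1]{BS} show that this need disappears under \emph{informational punishment}, a device that collects messages before ratification and publishes a signal after a veto. Whatever can be implemented with vetoes can then be implemented without them.

This note proves their result with a straw poll. Take any equilibrium and propose its outcome as the new mechanism. Ask each player to make the veto decision she used to make, but on a sealed, nonbinding ballot. If somebody actually vetoes, open the ballots and read each ballot against the proposal as one more veto. The vetoer is now back in the original equilibrium, where vetoing was not a profitable deviation.

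\paragraph{Related Literature.} The theorem belongs to Balzer and Schneider, and theirs is the only earlier proof we know. We keep two of their ideas: a deviator should face what she would have faced in the original equilibrium, and her own contribution to the new signal can be treated as noise. Like them, we use the imitation argument behind the revelation principle \citep{M79}.

Their proof decomposes the equilibrium into veto probabilities, a lottery over vetoing sets, and the associated posteriors. It then builds a random signal calibrated to those probabilities and selects off-path beliefs so that updating on the signal reproduces the lottery. We need none of these steps. The poll does not depend on the equilibrium, the players reuse their old strategies and beliefs, and one observation verifies both Bayes' rule and participation. Their proof also starts from equilibria in which players learn only who vetoed. Ours starts from any device.

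\citet{CrP} study learning from vetoes. In \citet{CP16}, players convey information as they offer contracts. Our ballots are similar in spirit but remain sealed on the equilibrium path. \citet{GM} and \citet{CdS} instead work with mediators who tremble. \citet{P26} studies the designer's worst equilibrium when she has no instrument after a rejection.

\section{Setup}

The model is that of \citet{BS}. All maps are measurable and all expected payoffs are assumed to exist.

\paragraph{Players and Information Structure.} Player $i\in\{1,\dots,N\}$ privately knows her type $\theta_i$, which lies in a compact set $\Theta_i\subset\mathbb R$. The profile $\theta\in\Theta=\prod_i\Theta_i$ has a common prior $I^0$, with arbitrary correlation. An information structure is a commonly known distribution of $\theta$. Let $\mathcal I^0$ collect those that can arise from $I^0$ as posteriors.

\paragraph{Basic Outcomes, Decision Rules, and Payoffs.} An outcome $z\in Z\subset\mathbb R^K$ gives player $i$ utility $u_i(z,\theta)$. A decision rule is a map $\pi:\Theta\to\Delta(Z)$.

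\paragraph{Status quo.} A fixed game is played if the proposal fails. For each $I\in\mathcal I^0$ one equilibrium of that game is selected. It induces the decision rule $\mathring\pi_I$.

\paragraph{Mechanism.} The designer proposes a rule from a set $\Pi$. By convention, $\Pi$ also contains any rule induced by equilibrium play of one of its members.

\begin{assumption}\label{ass}
(i) $\mathring\pi_I\in\Pi$ for every $I\in\mathcal I^0$. (ii) $\Pi$ is closed under mixtures whose weights may depend on $\theta$.
\end{assumption}

\paragraph{Informational Punishment.} A device $\Sigma$ receives a private message $m_i$ from each player and draws a signal $\sigma$ from a distribution $\Sigma(m_1,\dots,m_N)$. A constant device amounts to having no informational punishment.

\paragraph{Timing.} Knowing their types and $(\pi,\Sigma)$, the players send their messages. They then choose simultaneously to ratify ($d_i=0$) or veto ($d_i=1$). Let $V=\{i:d_i=1\}$. If $V=\emptyset$, the signal stays hidden and the players report to $\pi$. Otherwise $(V,\sigma)$ is published and the status quo is played under a belief $I^{V,\sigma}\in\mathcal I^0$.

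\paragraph{Solution Concept and Veto Beliefs.} A type's \emph{plan} specifies her message, her veto decision, her report, and her conduct in the status quo. Each may be random and may depend on what she has seen. Let $s_i(\theta_i)$ be the distribution of $(m_i,d_i)$ under the plan of type $\theta_i$.

The others interpret a veto by $i$ through a \emph{conjecture} $q_i$, a distribution of $(\theta_i,m_i)$. If $i$ vetoes with positive probability, $q_i$ is the conditional distribution given her veto. Otherwise it is arbitrary. Let $P_i$ be the distribution of $(\theta,V,\sigma)$ when $(\theta_i,m_i)$ is drawn from $q_i$, $\theta_{-i}$ is drawn from $I^0(\cdot\mid\theta_i)$, player $i$ vetoes, and the others follow their plans. In a perfect Bayesian equilibrium (PBE):
\begin{enumerate}[label=(\alph*)]
\item Beliefs obey Bayes' rule on the equilibrium path. For each $i$, $I^{V,\sigma}$ is a conditional distribution of $\theta$ given $(V,\sigma)$ under $P_i$.
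\item After a veto, play follows the equilibrium selected for $I^{V,\sigma}$.
\item No type gains by deviating at the message, veto, or reporting stage. A deviation may change the whole remaining plan, including conduct in the status quo.
\end{enumerate}
The \emph{outcome} of a PBE is the rule $f$ that assigns to every $\theta\in\Theta$ the distribution over $Z$ generated by the plans of $\theta_1,\dots,\theta_N$.

\subsection{Discussion}

\paragraph{Messages.} Balzer and Schneider take messages to be type reports. We allow arbitrary message sets in the proof and return to type reports in Corollaries~\ref{cor:verbatim} and~\ref{cor:direct}.

\paragraph{Mechanism Space.} The conditions on $\Pi$ serve only to make an equilibrium outcome available as a proposal. Finite mixtures suffice in Assumption~\ref{ass}(ii) if the original device has finitely many signals. Otherwise we read ``mixtures'' as including integrals.

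The convention on induced rules is implicit in Balzer and Schneider's proof, which treats the rule played after ratification as a member of $\Pi$. The result fails without it. Let a single player choose between $x$ and $y$ in the status quo. Type $l$ ranks $x\succ y\succ w$ and type $r$ ranks $w\succ y\succ x$. The rules with $\pi(l)\in\Delta(\{x,w\})$ and $\pi(r)=y$ satisfy Assumption~\ref{ass}. If $\pi(l)=w$, type $l$ vetoes and takes $x$, while type $r$ ratifies, reports $l$, and obtains $w$. No rule in this set offers both $x$ and $w$.

\paragraph{Updating.} Condition (a) formalizes the rule that players form one arbitrary belief about a deviator and apply Bayes' rule to everything else. It is silent about simultaneous deviations. In the equilibrium we construct, no single player can bring about two vetoes. Beliefs after several vetoes can therefore be adjusted to meet further restrictions without affecting incentives.

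\section{Analysis}

\subsection{Main Result}

A veto does two things: it conveys information and it blocks the mechanism. A ballot lets a player do the first without the second.

\begin{definition}[Sealed Poll]
Given a device $\Sigma$, the device $\Sigma^+$ asks each player for a message $m_i$ to $\Sigma$ and a ballot $b_i\in\{0,1\}$. Its signal is $(B,\sigma)$, where $B=\{i:b_i=1\}$ and $\sigma$ is drawn from $\Sigma(m_1,\dots,m_N)$.
\end{definition}

\begin{proposition}\label{prop:main}
Let $\pi\in\Pi$, and let $f$ be the outcome of a PBE under $(\pi,\Sigma)$. Then $f\in\Pi$, and $f$ is the outcome of a PBE under $(f,\Sigma^+)$ in which every type ratifies and reports truthfully to the mechanism.
\end{proposition}

\begin{proof}
Call the game under $(\pi,\Sigma)$ \emph{old} and the game under $(f,\Sigma^+)$ \emph{new}. Old play ends in an equilibrium of $\pi$ or in some $\mathring\pi_I$. Thus $f$ is a $\theta$-dependent mixture of members of $\Pi$, and $f\in\Pi$.

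In the new game, type $\theta_i$ draws $(m_i,b_i)$ from $s_i(\theta_i)$ and sends it. Whatever she has sent, she ratifies and reports truthfully. Unanimous ratification leaves the belief at $I^0$. If a set $W\neq\emptyset$ vetoes and $(B,\sigma)$ is published, the status quo is played under the old belief $I^{W\cup B,\sigma}$. Since $i$'s opponents draw from $s_j(\theta_j)$ in both games, the following holds for every $\theta$.
\begin{itemize}
\item[$(*)$] \emph{If $i$ sends $(m_i,b_i)$ and vetoes in the new game, then $(\{i\}\cup B,\sigma)$ is distributed as $(V,\sigma)$ is when she sends $m_i$ and vetoes in the old game.}
\end{itemize}

\emph{Beliefs.} Keep the old conjecture $q_i$, and take a vetoer's ballot to be an independent coin toss. Her ballot is then uninformative, and by $(*)$ the triple $(\theta,\{i\}\cup B,\sigma)$ has distribution $P_i$. So the old beliefs satisfy (a) in the new game.

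\emph{Incentives.} Ratifying and reporting $\theta_i'$ yields $f(\theta_i',\theta_{-i})$, as does following the plan of $\theta_i'$ in the old game. Vetoing yields, by $(*)$, the same information and the same play by opponents as vetoing in the old game. Hence no plan gives type $\theta_i$ more than her old equilibrium payoff. Ratifying and reporting $\theta_i$ gives her exactly that payoff, whatever she has sent. She learns nothing about the others before her veto decision or from unanimous ratification, so this proves (c) at all three stages.
\end{proof}

\subsubsection*{Punishment without Garbling}

Balzer and Schneider's proof treats equilibria in which only the vetoes are informative. A single device in their baseline class replaces all such equilibria at once.

\begin{corollary}\label{cor:verbatim}
Suppose $\Sigma$ is constant and each player has at least two types. Then Proposition~\ref{prop:main} holds with $\Sigma^+$ replaced by the device that takes type reports and, after a veto, publishes them verbatim.
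\end{corollary}

\begin{proof}
The messages $m_i$ have no effect, so only the ballots need to be sent. Fix two reports for each player to stand for $b_i=0$ and $b_i=1$, and read any other report as $b_i=0$.
\end{proof}

If a player has only one type, the device can draw her ballot for her. Either way the device is decentralized, does not depend on who vetoed, and leaves beliefs unaffected by the vetoer's own report. These are the features of Balzer and Schneider's construction.

\subsection{Other Environments}

The proof of the main result is complete. We now check that it survives a stronger solution concept and a restriction to type reports.

\subsubsection*{Refinements}

\begin{proposition}
Suppose that types, messages, signals, and the status quo game are finite. If the PBE under $(\pi,\Sigma)$ is a sequential equilibrium \citep{KW}, the PBE under $(f,\Sigma^+)$ can be taken to be one too.
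\end{proposition}

\begin{proof}
Take fully mixed profiles that justify the old beliefs, and let $s_i^n$ be their distributions of messages and decisions. Let $\varepsilon_n>0$ vanish faster than the smallest probability in any $s_i^n(\theta_i)$. In the new game, player $i$ draws $(m_i,c_i)$ from $s_i^n(\theta_i)$. If $c_i=0$, she chooses $(b_i,d_i)=(0,0)$. If $c_i=1$, she chooses $(1,0)$, $(1,1)$, or $(0,1)$ with probabilities $1-2\varepsilon_n$, $\varepsilon_n$, and $\varepsilon_n$. After a veto she behaves as in the $n$th old profile at $(W\cup B,\sigma)$. After ratification she reports truthfully up to vanishing trembles.

These profiles are fully mixed and converge to the new strategies. The pair $(b_i,d_i)$ reveals $c_i=\max\{b_i,d_i\}$ and nothing more. So for every $n$, posteriors after a veto equal the old ones, and sequential rationality there is inherited in the limit. Posteriors after ratification converge to the prior. Proposition~\ref{prop:main} gives optimality at the remaining moves.
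\end{proof}

\subsubsection*{Type Reports}

In their Section 3.1, Balzer and Schneider let the device depend on who vetoed. With that freedom, type reports suffice for every original device.

\begin{corollary}\label{cor:direct}
Among devices that take type reports and may depend on the set of vetoers, every PBE outcome can be implemented with full participation.
\end{corollary}

\begin{proof}
Let the device fill in the poll. If $j$ reports $\theta_j$ and ratifies, it draws $(m_j,b_j)$ from $s_j(\theta_j)$. If $i$ vetoes, it uses her report as $m_i$ and sets $b_i=1$. It runs $\Sigma$ on these messages as though $B$ had vetoed, and publishes $(B,\sigma)$. When the others report truthfully, $(*)$ holds. The proof of Proposition~\ref{prop:main} then applies with the conjectures $q_i$ unchanged.
\end{proof}

For a nonconstant $\Sigma$ we have thus used either one extra bit per message or the identity of the vetoer. No proof can do without both.

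\begin{example}
Player 1 has type $l$ or $r$, and $r$ has probability $2/3$. Players 2 and 3 have one type each. In the status quo player 3, who is always indifferent, chooses $a\in[0,1]$. In the selected equilibrium, $a$ is the public probability of $r$. Player 2 gets $0$ if $a=1$ and $1$ otherwise. Types $(l,r)$ get $(1,0)$ if $a=1/4$, $(0,1)$ if $a=3/4$, and $(3,3)$ otherwise.

Let $\pi$ be a fixed outcome worth $3/4$ to player 1 and $0$ to player 2. Let $\Sigma$ publish player 1's report, reversed with probability $1/4$. It is an equilibrium for player 1 to report truthfully, for $l$ to veto, for $r$ to veto with probability $1/2$, and for the others to ratify. Indeed, a veto gives player 1 a payoff of $3/4$ after a true report and $1/4$ after a false one. Player 2 gets $2/3$ whether or not she vetoes, because ratification by player 1 reveals $r$.

Suppose that a device with two reports for player 1, which ignores who vetoed, supports these payoffs with full participation. To deter player 2, a set $A$ of signals with probability at least $1/3$ must reveal $r$. A report used by $l$, say $y$, then leads to $A$ with probability $0$. The other report, $x$, leads to $A$ with probability at least $1/3$.

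Now let player 1 veto. Each report must lead to each of $a=1/4$ and $a=3/4$ with positive probability, or else one of her types gets at least $1$. Hence $q_1$ gives weight to both reports and $q_1(r\mid x)\neq q_1(r\mid y)$, since otherwise some report leads to a constant $a$. By Bayes' rule, almost surely $a=q_1(r\mid x)$ on $A$ and $a\neq q_1(r\mid x)$ after report $y$. The latter implies $q_1(r\mid x)\notin\{1/4,3/4\}$. Sending $x$ and vetoing therefore yields at least $3\cdot\frac13>\frac34$, a contradiction.\hfill$\blacktriangle$
\end{example}

\section{Final Remarks}

Once the mechanism can imitate the status quo, an equilibrium veto matters only for the information it carries. A sealed ballot carries the same information. Players are willing to cast their ballots as prescribed because the ballots are never opened on the equilibrium path. The same indifference sustains truthful reports to the device in \citet{BS}.

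The poll reproduces the threat that the original equilibrium already contained. A designer who wants the harshest possible threat still faces the information-design problem that Balzer and Schneider describe. To dispense with vetoes, she needs only to keep one bit per player sealed until somebody refuses.

\end{document}
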